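\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\title{Solutions with compact spectrum to nonlinear Klein--Gordon
and Schr\"odinger equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Comech's theorem that, for a class of algebraic
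nonlinearities, every finite energy solution with compact spectrum to the
nonlinear Schr\"odinger or Klein--Gordon equation is a one-frequency solitary
wave. Since the Laplacian of a function vanishes almost everywhere on its zero
set, the problem can be treated at each spatial point separately. Neither
partial convolutions nor a regularity theorem for the evolution equation are
needed.
\end{abstract}

\noindent
{\small\textbf{Key words.}
Compact spectrum, solitary waves, nonlinear Klein--Gordon equation,
nonlinear Schr\"odinger equation, spectral inclusion

\smallskip\noindent
\textbf{AMS subject classifications.} 35B10, 35B60, 35L71, 35Q55}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Comech \cite{C22}, which concerns the equations
\begin{equation}\label{eqns}
\jj\p_t u=-\Delta u+\alpha(|u|^2)u,
\qquad
-\p_t^2u=-\Delta u+m^2u+\alpha(|u|^2)u
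\end{equation}
for a function $u:\R^n\times\R\to\C$. Solutions are understood in the sense of
distributions. The theorem characterizes the solitary waves
$\phi(x)e^{-\jj\omega t}$ by the following property.

\begin{definition}
The spectrum of $g\in\mathscr{S}'(\R)$ is the set $\spec g=\supp\tilde g$,
where $\tilde g(\omega)=\int_\R e^{\jj\omega t}g(t)\,dt$. A distribution
$u\in\mathscr{S}'(\R^n\times\R)$ has compact spectrum if its Fourier transform
$\tilde u$ in the variable $t$ is supported in $\R^n\times I$ for some compact
interval $I$.
\end{definition}

In \cite{C19}, Comech showed that for polynomial and some algebraic functions
$\alpha$ of at most energy-critical growth, every solution
$u\in L^\infty(\R,H^1(\R^n))$ with compact spectrum is a solitary wave. To this
end he developed a Titchmarsh theorem for partial convolutions, stated in terms
of the semicontinuous envelopes of the edges of the supports in $\R^n\times\R$.
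In \cite{C22} he shortened the argument and enlarged the class of
nonlinearities in the subcritical case. That proof first shows that $u$ is
smooth in time with values in $C^{1,a}(\R^n)$. It then uses partial
convolutions and the envelopes to show that $|u|^2\alpha(|u|^2)$, and next
$|u|$, are independent of time, and it ends with unique continuation. We are
not aware of other proofs.

Our proof rests on one observation. With $f=\alpha(|u|^2)u$, one has
\begin{equation}\label{key}
\spec f(x,\cdot)\subset\spec u(x,\cdot)
\qquad\text{for almost every }x\in\R^n;
\end{equation}
see Theorem~\ref{theorem-inclusion}. This is finer than the inclusion
$\supp\tilde f\subset\supp\tilde u$ used in \cite{C22}, because the section of
the closed set $\supp\tilde u$ over a point $x$ can be larger than
$\spec u(x,\cdot)$. It holds because $\Delta v=0$ almost everywhere on
$\{v=0\}$, and it requires no continuity of $u$. Given \eqref{key}, we freeze
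$x$, and one application of the classical Titchmarsh theorem gives
$u(x,t)=\phi(x)e^{-\jj\lambda(x)t}$. Unique continuation for a bounded
potential then makes $\lambda$ constant (Theorem~\ref{theorem-main}). Partial
convolutions, the envelopes, and the intermediate statements about $|u|$ all
disappear. Of the regularity theory there remains only the continuity of
solutions to a stationary linear equation (Lemma~\ref{lemma-continuous}).

\medskip

Several of the ingredients are borrowed. The idea of combining a spectral
inclusion with the Titchmarsh theorem goes back to A.\,I.~Komech and
A.\,A.~Komech \cite{K03,KK07}, who studied global attraction to solitary waves,
a form of the soliton resolution conjecture. In their model the nonlinearity is
concentrated at one point, and the inclusion holds at that point. The
comparison of degrees in an algebraic relation and the final appeal to unique
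continuation are ideas of \cite{C19,C22}, although we use no result of these
papers. The vanishing of the Laplacian on level sets is well known; see the
introduction of \cite{APR}. Our contribution is \eqref{key} and the resulting
reduction to functions of one variable.

Section~\ref{sect-tools} states the classical results we need and derives two
lemmas from them. Section~\ref{sect-main} contains the assumptions on $\alpha$,
the proof of \eqref{key}, and the main theorem, followed by remarks on the
critical exponent and on solutions of infinite energy.

\section{Titchmarsh theorem and local properties of the Laplacian}
\label{sect-tools}

A distribution on $\R$ with compact spectrum is a smooth function of at most
polynomial growth, and the Fourier transform takes products of such functions
to convolutions. The Titchmarsh convolution theorem \cite{T},
\cite[Theorem 4.3.3]{H} thus says that
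\begin{equation}\label{titchmarsh}
\sup\spec(g_1g_2)=\sup\spec g_1+\sup\spec g_2
\end{equation}
whenever $g_1$ and $g_2$ have compact spectra; here $\sup\emptyset=-\infty$.
We will work in the space
\[
X=L^1\big(\R,(1+t^2)^{-1}dt\big)\subset\mathscr{S}'(\R),
\]
in which the only polynomials are the constants.

\begin{lemma}\label{lemma-one-variable}
Let $g,h\in X$, with $\spec g$ compact and $\spec h\subset\spec g$. Suppose that
\begin{equation}\label{g-h}
(\bar g g)^d=Q(\bar g g,\bar g h)\qquad\text{almost everywhere},
\end{equation}
where $d\in\N$ and $Q$ is a polynomial of total degree less than $d$. Then
$g(t)=ce^{-\jj\lambda t}$ almost everywhere, for some $c\in\C$ and
$\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $g\ne0$. Multiplying $g$ and $h$ by the same factor $e^{\jj\lambda t}$,
$\lambda\in\R$, preserves the hypotheses, so we may assume that the convex hull
of $\spec g$ is $[-\sigma,\sigma]$ with $\sigma\ge0$. Then
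\[
\sup\spec g=\sup\spec\bar g=\sigma,\qquad \sup\spec h\le\sigma.
\]
The right-hand side of \eqref{g-h} is a linear combination of products of at
most $2d-2$ factors $g$, $\bar g$, $h$. Hence \eqref{titchmarsh} gives
$2d\sigma\le(2d-2)\sigma$, that is, $\sigma=0$. So $\spec g=\{0\}$ and $g$ is a
polynomial. Since $g\in X$, it is constant.
\end{proof}

Besides the Sobolev embedding theorem, we need three textbook facts about
functions on $\R^n$.
\begin{itemize}
\item[(A)]
If $v\in L^1_\loc$ and $\Delta v\in L^p_\loc$ with $1<p<\infty$, then
$v\in W^{2,p}_\loc$ (\cite[Theorem 9.9]{GT} and Weyl's lemma).
\item[(B)]
If $v\in W^{1,1}_\loc$, then $\nabla v=0$ almost everywhere on $\{v=0\}$
\cite[Lemma 7.7]{GT}. If $v\in W^{2,1}_\loc$, the same statement applied to
each $\p_jv$ shows that $\Delta v=0$ almost everywhere on $\{v=0\}$.
\item[(C)]
If $v\in W^{2,2}_\loc$ solves $\Delta v=Vv$ with $V\in L^\infty_\loc$ and
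vanishes on a nonempty open set, then $v=0$ \cite[Theorem XIII.63]{RS}.
\end{itemize}
The next lemma is also standard; we include its proof for completeness.

\begin{lemma}\label{lemma-continuous}
Let $q,r\in(1,\infty)$ satisfy $q>n/2$ and $1/q+1/r<1$. If $v\in L^r_\loc(\R^n)$
solves $\Delta v=Vv$ with $V\in L^q_\loc(\R^n)$, then $v$ has a continuous
representative.
\end{lemma}

\begin{proof}
Put $\delta=2/n-1/q>0$ and $1/p=1/q+1/r$. By H\"older's inequality and (A),
$v\in W^{2,p}_\loc$, where $1/p-2/n=1/r-\delta$. If $1/r<\delta$, then $v$ is
continuous by the Sobolev embedding. Otherwise the embedding allows us to
decrease $1/r$ by $\delta/2$ and repeat. This can happen only finitely many
times.
\end{proof}

\section{Solutions with compact spectrum}
\label{sect-main}

The hypotheses on the nonlinearity are those of \cite{C22}.

\begin{assumption}\label{ass-growth}
The function $\alpha:[0,\infty)\to\R$ is continuous, $\alpha(0)=0$, and
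$|\alpha(\tau)|\le C(1+\tau^\kappa)$ for some $C,\kappa>0$. If $n\ge3$, then
$\kappa<2/(n-2)$.
\end{assumption}

\begin{assumption}\label{ass-algebraic}
For some $J\in\N$ and some polynomials $M_0,\dots,M_J$ with $M_J\not\equiv0$
and $\deg M_0>\deg M_j+j$ for $1\le j\le J$ (where $\deg0=-\infty$), one has
\[
\sum_{j=0}^JM_j(\tau)\big(\tau\alpha(\tau)\big)^j=0,\qquad\tau\ge0.
\]
\end{assumption}

Put $d=\deg M_0$. By the condition on the degrees, $\tau^d$ is the only
monomial of total degree at least $d$ in $\sum_jM_j(\tau)w^j$. Solving for it,
we obtain a polynomial $Q$ of total degree less than $d$ such that
\begin{equation}\label{relation}
\tau^d=Q\big(\tau,\tau\alpha(\tau)\big),\qquad\tau\ge0.
\end{equation}

\begin{example}\label{example-power}
For $\alpha(\tau)=\pm\tau^{a/N}$ with $a,N\in\N$, the relation \eqref{relation}
holds with $d=a+N$ and $Q(\tau,w)=(\pm w)^N$.
\end{example}

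\subsection{Spectral inclusion}

Let $\alpha$ satisfy Assumption~\ref{ass-growth}, and let
$u\in L^\infty(\R,H^1(\R^n))$ be a solution, regarded as a measurable function
of $(x,t)$. Both equations \eqref{eqns} have the form
\begin{equation}\label{eqn-P}
\Delta u=f-P(\jj\p_t)u,\qquad f=\alpha(|u|^2)u,
\end{equation}
with $P(\omega)=\omega$ or $P(\omega)=\omega^2-m^2$. Put $r=2n/(n-2)$ if
$n\ge3$ and $r=2+4\kappa$ if $n\le2$. Then $H^1(\R^n)\subset L^r(\R^n)$, and
\begin{equation}\label{exponents}
p:=\frac{r}{1+2\kappa}>1,\qquad
q:=\frac{r}{2\kappa}>\frac n2,\qquad
\frac1q+\frac1r=\frac1p.
\end{equation}
For each ball $B\subset\R^n$ we have $u\in L^\infty(\R,L^r(B))$ and
$f\in L^\infty(\R,L^p(B))$. By Tonelli's theorem, $u(x,\cdot)$ and $f(x,\cdot)$
belong to $X$ for almost every $x$. For these $x$ and all
$\eta\in C_c^\infty(\R)$, set
\[
u_\eta(x)=\frac1{2\pi}\int_\R u(x,t)\tilde\eta(t)\,dt,
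\]
and define $f_\eta$ in the same way. Thus $2\pi u_\eta(x)$ is the value of the
Fourier transform of $u(x,\cdot)$ on the test function $\eta$. By Minkowski's
inequality, $u_\eta\in L^r_\loc$ and $f_\eta\in L^p_\loc$. Since the bounds on
$u$ and $f$ are uniform in $t$, we may test \eqref{eqn-P} against
$\psi(x)\tilde\eta(t)$ with $\psi\in C_c^\infty(\R^n)$. As
$P(-\jj\p_t)\tilde\eta=\widetilde{P\eta}$, this gives
\begin{equation}\label{elliptic}
\Delta u_\eta=f_\eta-u_{P\eta}\in L^p_\loc(\R^n).
\end{equation}

\begin{theorem}\label{theorem-inclusion}
Let $u$ and $f$ be as above, and let $\supp\tilde u\subset\R^n\times I$ for a
compact interval $I$. Then
\[
\spec f(x,\cdot)\subset\spec u(x,\cdot)\subset I
\qquad\text{for almost every }x\in\R^n.
\]
\end{theorem}

\begin{proof}
Fix $\eta\in C_c^\infty(\R)$. For almost every $x$,
\begin{align}
\supp\eta\cap I=\emptyset&\quad\Longrightarrow\quad u_\eta(x)=0,
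\label{imp-1}\\
u_\eta(x)=0&\quad\Longrightarrow\quad f_\eta(x)=u_{P\eta}(x).
\label{imp-2}
\end{align}
The first implication follows from the hypothesis on $\supp\tilde u$, and the
second from \eqref{elliptic}, (A), and (B).

For each compact interval with rational endpoints, choose a countable dense set
of test functions supported in it, and let $\mathcal T$ be the union of these
sets. A distribution vanishes on an open subset of $\R$ as soon as it
annihilates all $\eta\in\mathcal T$ supported in that subset. Since
$\mathcal T$ is countable, almost every $x$ satisfies \eqref{imp-1} and
\eqref{imp-2} for all $\eta\in\mathcal T$ at once. Fix such an $x$.

By \eqref{imp-1}, $\spec u(x,\cdot)\subset I$. If $\eta\in\mathcal T$ is
supported outside $\spec u(x,\cdot)$, then so is $P\eta$. Hence
$u_\eta(x)=u_{P\eta}(x)=0$, and $f_\eta(x)=0$ by \eqref{imp-2}. Therefore
$\spec f(x,\cdot)\subset\spec u(x,\cdot)$.
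\end{proof}

\subsection{Reduction to a single frequency}

\begin{theorem}[Comech {\cite[Section 3.2]{C22}}]\label{theorem-main}
Let $n\in\N$ and $m\ge0$, and let $\alpha$ satisfy
Assumptions~\ref{ass-growth} and~\ref{ass-algebraic}. If
$u\in L^\infty(\R,H^1(\R^n))$ solves one of the equations \eqref{eqns} and has
compact spectrum, then $u(x,t)=\phi(x)e^{-\jj\omega_0t}$ for some
$\phi\in H^1(\R^n)$ and $\omega_0\in\R$.
\end{theorem}

\begin{proof}
\emph{Step 1: one frequency at each point.}
By Theorem~\ref{theorem-inclusion} and \eqref{relation},
Lemma~\ref{lemma-one-variable} applies to $g=u(x,\cdot)$ and $h=f(x,\cdot)$ for
almost every $x$. Hence
\[
u(x,t)=\phi(x)e^{-\jj\lambda(x)t},\qquad\lambda(x)\in I,
\]
where we let $\lambda(x)=\min I$ if $\phi(x)=0$. By Fourier inversion,
\begin{equation}\label{u-eta}
u_\eta(x)=\eta(\lambda(x))\phi(x),\qquad\eta\in C_c^\infty(\R).
\end{equation}
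Taking $\eta(\omega)=1$ on $I$, and then $\eta(\omega)=\omega$ on $I$, we see
that $\phi$ and $\lambda\phi$ are among the functions $u_\eta$. In particular,
$\phi\in L^r_\loc$ and $\lambda$ is measurable. Since
$f_\eta=\alpha(|\phi|^2)u_\eta$ and $u_{P\eta}=P(\lambda)u_\eta$, equation
\eqref{elliptic} becomes
\begin{equation}\label{linear}
\Delta u_\eta=Vu_\eta,\qquad
V=\alpha(|\phi|^2)-P(\lambda)\in L^q_\loc(\R^n).
\end{equation}

\emph{Step 2: the frequency does not depend on the point.}
By \eqref{exponents} and Lemma~\ref{lemma-continuous}, each $u_\eta$ may be
taken continuous. In particular $\phi$ is locally bounded, so
$V\in L^\infty_\loc$, and $u_\eta\in W^{2,2}_\loc$ by (A).

Suppose that $\lambda$ is not almost everywhere constant on $\{\phi\ne0\}$.
Then its essential range on this set contains two distinct points. Choose
$\eta,\zeta\in C_c^\infty(\R)$ with disjoint supports, equal to $1$ near the
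first and the second point, respectively. By \eqref{u-eta},
\begin{equation}\label{disjoint}
u_\eta\not\equiv0,\qquad u_\zeta\not\equiv0,\qquad u_\eta u_\zeta\equiv0.
\end{equation}
Thus $u_\eta$ vanishes on the nonempty open set $\{u_\zeta\ne0\}$, which
contradicts (C). So $u(x,t)=\phi(x)e^{-\jj\omega_0t}$ with a constant
$\omega_0$. Finally, $\phi\in H^1(\R^n)$ because $u(\cdot,t)\in H^1(\R^n)$ for
almost every $t$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem-main} remains true for the critical exponent
$\kappa=2/(n-2)$, $n\ge3$, which is excluded in \cite{C22} and treated in
\cite{C19} for a smaller class of nonlinearities. Indeed, one still has
$p=2n/(n+2)>1$, so Theorem~\ref{theorem-inclusion} and Step~1 are unchanged.
They give \eqref{linear} with $u_\eta\in H^1(\R^n)$ and a real potential
$V\in L^{n/2}_\loc$. For such $V$, an $H^1_\loc$ solution to $\Delta v=Vv$ that
vanishes on a set of positive measure has a zero of infinite order \cite{FG},
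and hence is zero \cite{JK}. This rules out \eqref{disjoint} without
Lemma~\ref{lemma-continuous}, at the price of a deeper unique continuation
theorem. By Example~\ref{example-power}, the energy-critical nonlinearities
$\pm|u|^{4/(n-2)}u$ are covered in all dimensions $n\ge3$.
\end{remark}

\begin{remark}
Apart from its last sentence, the proof of Theorem~\ref{theorem-main} uses the
bound in $H^1$ only to ensure that $u\in L^\infty(\R,L^r(B))$ for all balls
$B$, with $r$ satisfying \eqref{exponents}. If $u\in L^\infty(\R^n\times\R)$,
any large $r$ will do, whatever the value of $\kappa$. Hence bounded solutions
with compact spectrum have the form $\phi(x)e^{-\jj\omega_0t}$ even when their
energy is infinite.
\end{remark}

\end{document}
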